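# Optimal linear complementarity tests for total positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choudhury characterized totally positive $n\times n$ matrices by uniqueness of solutions in about $n^3/3$ linear complementarity problems, whose data are built from minors. We reduce this number to $2n-1$ and show that this is optimal. More generally, for total positivity of any order we determine the unique minimal family of submatrices to be tested.

We also give a test that involves no determinants and uses $n^2/2+O(n)$ problems, and we prove a lower bound of $n^2/4-O(n)$ for tests of its type. In contrast, $n^2$ rational inequalities are necessary for every order, as conjectured by Brosowsky, Chepuri and Mason. Finally, we characterize total nonnegativity by complementarity problems.

## 1. Known results

Throughout, $A\in\mathbb R^{m\times n}$ and $1\le k\le\min(m,n)$. The matrix $A$ is $TP_k$ (resp. $TN_k$) if all its minors of order at most $k$ are positive (resp. nonnegative). A *block* is a contiguous square submatrix. We write $B_\alpha$ for the principal submatrix of $B$ on the index set $\alpha$, with $\det B_\emptyset=1$. We write $x^\pm=\max(\pm x,0)$ coordinatewise, and $\mathbf 1$ for the all-ones vector.

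The problem $\mathrm{LCP}(B,q)$ asks for $z\ge0$ with $w=Bz+q\ge0$ and $z^Tw=0$. A *P-matrix* is a matrix whose principal minors are all positive. We use two classical facts.

**(P)** If $B$ is a P-matrix, then $\mathrm{LCP}(B,q)$ has exactly one solution for every $q$, and every $y\neq0$ has a coordinate with $y_i(By)_i>0$ (Samelson–Thrall–Wesler, Ingleton, Gale–Nikaido; see [5, §3.3]).

**(GP)** Let $C_{ij}$ be the block of order $\min(i,j,k)$ with lower right entry $(i,j)$. Then $A$ is $TP_k$ if and only if $\det C_{ij}>0$ for all $i,j$ (Gasca–Peña [7] for $k=\min(m,n)$; in general [6, Theorem 2.3]).

To my knowledge, the best previous LCP characterizations of $TP_k$ are those of Choudhury [3, Theorems A and B]. He proved that each of the following is equivalent to $A$ being $TP_k$.

* For every block $B$ of order at most $k$ and every $q<0$, $\mathrm{LCP}(B,q)$ has a unique solution.
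* For every such block, $x=(B^{11},0,B^{13},0,\dots)^T$ is the only solution of $\mathrm{LCP}(B,-Bx)$. Here $B^{ij}$ is the minor omitting row $i$ and column $j$.

The sequel [4] treats totally negative matrices, again using every block. For $TN_k$, the conditions in [3] are sufficient but not necessary. The finite test sets for P-matrices proposed by Murty and Tamir cannot be used here, since they are incorrect in order greater than three [9].

Brosowsky, Chepuri and Mason [2] call a minor *$k$-essential* if, in some matrix, it is the only nonpositive minor of order at most $k$. They note that corner minors are $k$-essential, prove the same for contiguous $k\times k$ minors when $k=2,3$, and leave the classification open. They also conjecture that, for every $k$, a test for $TP_k$ on $n\times n$ matrices needs $n^2$ inequalities.

## 2. New results

The matrix $A$ has $m+n-1$ diagonals $j-i=d$. Let $\ell_d$ be their lengths and put $r_d=\min(\ell_d,k)$. Then
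$$\rho:=\sum_d r_d=k(m+n-k).$$
A block *lies on* the diagonal that contains its own main diagonal. The blocks of order $r_d$ on diagonal $d$ are called **essential**. They are the blocks of order $k$, together with the upper right and lower left corner blocks of smaller order. Their number is
$$E=\sum_d(\ell_d-r_d+1)=(m-k)(n-k)+m+n-1 .$$

Let $B$ have order $r$. We use two kinds of test vectors.

*A vector built from minors.* Let $s$ be the least index with $\det B_{[s]}\le0$, or $s=r$ if there is none. Let $v$ be the last column of $\operatorname{adj}B_{[s]}$, padded with zeros to length $r$. Put
$$q^B=(Bv)^+-Bv^+ .$$

*Fixed tests.* For $\xi\in\mathbb R^r$, say that $B$ **passes** $\xi$ if $\xi^+$ is the only solution of $\mathrm{LCP}(B,\xi^--B\xi^+)$. A *fixed test* consists of a block position of order at most $k$ and a vector $\xi$ that does not depend on $A$. We define $\xi^{(t)}\in\{0,\pm1\}^r$ by $\xi^{(t)}_j=\operatorname{sgn}(t-j)$.

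**Theorem 1.** *The following are equivalent.*

* **(a)** *$A$ is $TP_k$.*
* **(b)** *For each essential block $B$, the single problem $\mathrm{LCP}(B,q^B)$ has a unique solution.*
* **(c)** *The first row and first column of $A$ are positive, and $\mathrm{LCP}(B,q)$ has a unique solution for each essential block $B$ and each $q<0$.*
* **(d)** *For all $i,j$, the vector $\mathbf 1$ is the only solution of $\mathrm{LCP}(C_{ij},-C_{ij}\mathbf 1)$.*
* **(e)** *On each diagonal $d$, the first (top left) essential block passes $0$ and $\xi^{(t)}$ for $t=0,2,\dots,2\lceil r_d/2\rceil$, and every other essential block passes $\mathbf 1$.*

Condition (e) consists of
$$\sum_d\bigl(\ell_d-r_d+\lceil r_d/2\rceil+2\bigr)\le mn-\tfrac12\rho+\tfrac52(m+n-1)$$
fixed tests.

**Theorem 2 (optimality).**

* **(i)** *For each essential block there is a matrix in which the determinant of that block is negative and every other minor of order at most $k$ is positive. Consequently, any characterization of $TP_k$ by unique solvability of LCPs on a prescribed family of square submatrices of order at most $k$ must use all $E$ essential blocks, however the vectors $q$ are chosen.*
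* **(ii)** *Suppose that $N$ fixed tests characterize $TP_k$, and that each of their vectors $\xi$ either is zero or has at most $g$ zero coordinates. Then*
$$N\ge\frac{\rho-4(m+n-1)}{2(g+1)} .$$
* **(iii)** *Suppose that the $TP_k$ matrices are exactly the matrices at which given rational functions $F_1,\dots,F_p$ are all defined and positive. Then $p\ge mn$.*

For total positivity of $n\times n$ matrices the comparison is as follows.

| Test | Submatrices | LCPs | Uses minors? |
|---|---|---|---|
| [3, Theorem B] | $n(n+1)(2n+1)/6$ | $n(n+1)(2n+1)/6$ | yes |
| Theorem 1(b) | $2n-1$ (optimal) | $2n-1$ (optimal) | yes |
| Theorem 1(d) | $n^2$ | $n^2$ | no |
| Theorem 1(e) | $2n-1$ (optimal) | $(n^2+9n-4)/2$ | no |

Part (b) uses the classical sign-reversal construction [5, §3.3], and computing $q^B$ already requires the leading minors of $B$. Its role is to show that the bound in Theorem 2(i) is attained.

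The tests in (d) and (e) need no such computation. For $n\ge9$, test (e) uses fewer LCPs than the number of inequalities in any rational test. Both (d) and (e) belong to the class $g=1$. In this class the least possible $N$ for $m=n=k$ therefore satisfies
$$\tfrac14n^2-2n+1\le N\le\tfrac12(n^2+9n-4).$$
For all $m,n,k$ it lies between $mn/8$ and $mn$. Indeed, (i) gives $m+n-1\le E\le N$, and then (ii) gives $mn=E+\rho-(m+n-1)\le 8N$. I do not determine the exact constant, nor whether vectors with many zero coordinates can do better.

Part (iii) proves the conjecture of [2]. Part (i) shows that **the $k$-essential minors are exactly the determinants of the essential blocks**. For the converse, note that any other minor is missing either from the test (GP) or from its rotation by $180^\circ$.

**Theorem 3.** *$A$ is $TN_k$ if and only if every square submatrix $B$ of order $r\le k$ satisfies the following.*

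1. *If $\mathbf 1$ is an isolated solution of $\mathrm{LCP}(B,-B\mathbf 1)$, then it is the only solution.*
2. *If $r=2$, then $\mathrm{LCP}(B,-B(1,-1)^T)$ has a solution.*

## 3. Lemmas on the complementarity map

We use the standard piecewise linear map
$$f_B(\eta)=B\eta^+-\eta^-$$
and its degree; see [5, Chapter 6]. The solutions of $\mathrm{LCP}(B,q)$ correspond bijectively to the solutions of $f_B(\eta)=-q$, through $z=\eta^+$ and $w=\eta^-$. Thus $B$ passes $\xi$ exactly when $\xi$ is the only point in its fibre.

If $B$ passes $0$, then positive homogeneity gives $\|f_B(\eta)\|\ge c\|\eta\|$ for some $c>0$, so $f_B$ is proper. A nonnegative matrix with positive diagonal passes every $\xi\le0$, because for $q\geq0$ the inequality $z_j>0$ forces $w_j>0$.

Call an index set $\alpha$ *adjacent* to $\xi$ if
$$\{j:\xi_j>0\}\subseteq\alpha\subseteq\{j:\xi_j\ge0\}.$$
The first lemma lets one test certify two minors.

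**Lemma 4.** *Suppose that $B$ passes $0$, $-\mathbf 1$ and $\xi$, where $\xi$ has at most one zero coordinate. Then $\det B_\alpha>0$ for every $\alpha$ adjacent to $\xi$.*

*Proof.* The proper map $f_B$ has a Brouwer degree, which equals its local degree at any point that is alone in its fibre. Near $-\mathbf 1$ the map is the identity. Hence the local degree at $\xi$ is $1$.

Let $L_\alpha$ have columns $Be_j$ for $j\in\alpha$ and $e_j$ for $j\notin\alpha$, so that $\det L_\alpha=\det B_\alpha$. Take $\alpha=\{j:\xi_j>0\}$. If $\xi$ has no zero coordinate, then $f_B=L_\alpha$ near $\xi$. So $L_\alpha$ is nonsingular, and its determinant is positive.

Now suppose $\xi_i=0$, and put $\beta=\alpha\cup\{i\}$. For small $h$,
$$f_B(\xi+h)-f_B(\xi)=\begin{cases}L_\alpha h,&h_i\le0,\\ L_\beta h,&h_i\ge0.\end{cases}$$
Both matrices are nonsingular, since a kernel vector or its negative would lie in the relevant half-space. Consider
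$$G(h)=L_\alpha^{-1}\bigl(f_B(\xi+h)-f_B(\xi)\bigr).$$
For $h_i\le0$ we have $G(h)=h$. For $h_i\ge0$ we have $G(h)_i=\lambda h_i$, where $\lambda=\det B_\beta/\det B_\alpha$.

If $\lambda<0$, then $G$ omits an open half-space, so the local degree is $0$. This is a contradiction, and hence $\lambda>0$. A small negative multiple of $e_i$ then has only itself as a preimage, so $G$ has local degree $1$. The local degree of $f_B$ at $\xi$ is therefore $\operatorname{sgn}\det B_\alpha$, and both minors are positive. ∎

**Lemma 5.** *Let $B$ have order $r$, where $r=1$ or $B_{[r-1]}$ is a P-matrix. If $B$ passes $\mathbf 1$, then $\det B>0$.*

*Proof.* Put $w=B(z-\mathbf 1)$ and fix $z_r=t\in[0,1]$. By (P), the first $r-1$ complementarity conditions determine a unique $z(t)$. It depends continuously on $t$, because $f_{B_{[r-1]}}$ is a proper continuous bijection and hence a homeomorphism. Also $z(1)=\mathbf 1$.

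For $t$ near $1$ we have $z(t)>0$, so $w_j(t)=0$ for $j<r$. Multiplying $w=B(z-\mathbf 1)$ by $\operatorname{adj}B$ gives
$$w_r(t)\det B_{[r-1]}=(t-1)\det B .$$
If $\det B\le0$, then $w_r(t)\ge0$ for $t$ just below $1$. So either $w_r(t)=0$ for some $t\in[0,1)$, or $w_r(0)>0$. Accordingly $z(t)$ or $z(0)$ is a second solution. ∎

**Lemma 6.** *If $\det B_\alpha>0$ for all $\alpha$ adjacent to $\xi$, then $f_B$ is injective near $\xi$.*

*Proof.* For $\eta,\zeta$ near $\xi$, write $\eta^+-\zeta^+=\Theta(\eta-\zeta)$ with $\Theta$ diagonal and $\theta_j\in[0,1]$. We can take $\theta_j=1$ where $\xi_j>0$ and $\theta_j=0$ where $\xi_j<0$. Then
$$f_B(\eta)-f_B(\zeta)=(B\Theta+I-\Theta)(\eta-\zeta).$$
By multilinearity, $\det(B\Theta+I-\Theta)$ is a convex combination of the minors $\det B_\alpha$ with $\alpha$ adjacent to $\xi$. It is therefore positive. ∎

**Lemma 7.** *If $B$ passes $0$ and $\xi$, then every $B'$ sufficiently close to $B$ passes $\xi$.*

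*Proof.* The ratio $\|f_B(\eta)-f_B(\xi)\|/\|\eta-\xi\|$ is continuous and positive for $\eta\ne\xi$. Near $\xi$ it is constant along rays from $\xi$. For large $\eta$ it is bounded away from zero, since $B$ passes $0$. So it is everywhere at least some $\gamma>0$.

The map $f_{B'}-f_B$ has Lipschitz constant at most $\|B'-B\|$. Hence $\|B'-B\|<\gamma$ suffices. ∎

## 4. Proof of Theorem 1

By (P), condition (a) implies all the others. Suppose now that (a) fails. We show that each of (b)–(e) fails.

By (GP), choose $(i,j)$ with $\det C_{ij}\le0$ and $j$ minimal. Put $C=C_{ij}$ and let $s$ be its order. Applying (GP) to the first $j-1$ columns shows that all their minors of order at most $k$ are positive. In particular, $C_{[s-1]}$ is a P-matrix if $s>1$.

Moreover, $C=B_{[s]}$ for an essential block $B$. If $s=k$, take $B=C$. Otherwise take the first essential block on the diagonal of $C$.

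**(b) fails.** The index $s$ is the one used to define $q^B$. The vector $v$ is supported on $[s]$ and satisfies
$$v_s=\det C_{[s-1]}>0,\qquad (Bv)_l=0\quad(l<s),\qquad (Bv)_s=\det C\le0 .$$
So $v_l(Bv)_l\le0$ for all $l$. Since $Bv^\pm+q^B=(Bv)^\pm$, the vectors $v^+$ and $v^-$ are distinct solutions.

**(c) fails.** Suppose $s=1$. Then either the nonpositive entry $C$ lies in the first row or column, or $k=1$. In the latter case $C$ is essential, and $\mathrm{LCP}(C,-1)$ has no solution.

Suppose $s\ge2$. Then $Be_1>0$, because it lies in the first $j-1$ columns, and $(Bv)_1=0$. So for $\lambda>0$, both $v^++\lambda e_1$ and $v^-+\lambda e_1$ solve $\mathrm{LCP}(B,q^B-\lambda Be_1)$. For large $\lambda$ we have $q^B-\lambda Be_1<0$.

**(d) fails** by Lemma 5 applied to $C$.

**(e) fails.** If $B$ is not the first essential block on its diagonal, then $B=C$, and $B$ fails $\mathbf 1$ by Lemma 5.

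Otherwise, let $t$ be the even element of $\{s,s+1\}$. The set $[s]$ is adjacent to $\xi^{(t)}$, and $\xi^{(0)}=-\mathbf 1$. By Lemma 4, $B$ fails one of $0$, $\xi^{(0)}$ and $\xi^{(t)}$. ∎

## 5. Planting a block: proof of Theorem 2(i)

The next lemma develops the use of powers of $\varepsilon$ in the cases $k=2,3$ of [2]. Fix a block position. Label the rows and the columns by intervals of integers, shifted so that this position is $R\times R$ for an interval $R$.

**Lemma 8.** *Let $W$ be an $R\times R$ matrix with no vanishing minor. There are $m\times n$ matrices $A_\varepsilon$ with the following properties.*

1. *$A_\varepsilon$ equals $W$ on $R\times R$. Its other entries $a_{ij}$ are positive, and tend to $\delta_{ij}$ as $\varepsilon\to0^+$.*
2. *For $I=\{i_1<\dots<i_r\}$ and $J=\{j_1<\dots<j_r\}$, put $Q=\{l:i_l,j_l\in R\}$. For small $\varepsilon>0$, the minor $\det A_\varepsilon[I,J]$ has the sign of*
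$$\det W[\{i_l\}_{l\in Q},\{j_l\}_{l\in Q}].\tag{1}$$

*Proof.* Let $\pi(i)$ be the point of $R$ nearest to $i$, and put
$$\phi(i,j)=(i-j)^2-(\pi(i)-\pi(j))^2 .$$
Then $\phi\ge0$, with equality exactly when $i=j$ or $i,j\in R$. Set $a_{ij}=\varepsilon^{\phi(i,j)}$ outside $R\times R$. This gives property 1.

For $i<i'$ and $j<j'$, the quantity $\phi(i,j')+\phi(i',j)-\phi(i,j)-\phi(i',j')$ equals
$$2\bigl[(i'-i)(j'-j)-(\pi(i')-\pi(i))(\pi(j')-\pi(j))\bigr].$$
This is nonnegative, and vanishes exactly when all four indices lie in $R$.

In the expansion of $\det A_\varepsilon[I,J]$, a permutation $\sigma$ contributes the exponent $\sum_l\phi(i_l,j_{\sigma(l)})$. Undoing an inversion never increases this exponent, so the identity minimizes it.

If $\sigma$ is any minimizer, then each of its inversions involves only rows and columns in $R$. Every $l$ moved by $\sigma$ belongs to an inversion, so $i_l,j_{\sigma(l)}\in R$. The moved points form a $\sigma$-invariant set, so they all lie in $Q$. Conversely, every permutation supported on $Q$ is a minimizer.

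The coefficient of the lowest power of $\varepsilon$ is therefore (1). ∎

*Proof of Theorem 2(i).* Let the essential block have order $L$. Choose an $L\times L$ matrix $W$ with negative determinant and all proper minors positive. For $L=1$ take $W=(-1)$. For $L>1$ take $W=VV^T-\delta e_Le_L^T$, where $V$ is a totally positive $L\times(L-1)$ matrix and $\delta>0$ is small.

Plant $W$ at the given position. By Lemma 8, a minor is negative if its submatrix contains the planted block as a *principal* submatrix, and positive otherwise.

Among submatrices of order at most $k$, only the block itself has this property. This is clear if $L=k$. For an upper right corner block, its rows come first and its columns come last in any submatrix containing it, so it is principal in no larger submatrix. The lower left case is symmetric.

Thus $A_\varepsilon$ is not $TP_k$, while every other square submatrix of order at most $k$ is a P-matrix. By (P), no uniqueness test on those submatrices rejects it. ∎

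## 6. Hiding a defect: proof of Theorem 2(ii)

**Lemma 9.** *For $L\ge5$ there is an $L\times L$ matrix $W$ that is $TP_{L-2}$, has $\det W>0$, and satisfies*
$$\operatorname{sgn}W^{ij}=\operatorname{sgn}\bigl[(i-\tfrac32)(L-\tfrac12-j)\bigr].$$
*In particular, its only negative principal minors are $W^{11}$ and $W^{LL}$, while $W^{1L},W^{L1}>0$.*

*Proof.* Let $V=(i^p)_{1\le i\le L,\ 0\le p\le L-3}$, a totally positive Vandermonde matrix. Consider a column $x=(\lambda i^{L-2}+\mu i^{L-1})_i$. The maximal minor of $[V,x]$ omitting row $i$ is
$$\nu_i\Bigl(\lambda+\mu\bigl(\tfrac{L(L+1)}2-i\bigr)\Bigr),$$
where $\nu_i>0$ is the Vandermonde determinant on $[L]\setminus\{i\}$. So we can choose columns $x$ and $y$ for which these minors are $\nu_i(i-\frac32)$ and $\nu_i(L-\frac12-i)$, respectively.

Complete to square matrices $X=[V,x,x']$ and $Y=[V,y,y']$ with positive determinants, and put
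$$W=X\operatorname{diag}(1,\dots,1,\delta,\delta^2)\,Y^T .$$
Then $\det W>0$. As $\delta\to0^+$, $W$ tends to the $TP_{L-2}$ matrix $VV^T$. By the Cauchy–Binet formula,
$$W^{ij}=\delta\,\nu_i\nu_j\,(i-\tfrac32)(L-\tfrac12-j)+O(\delta^2).$$
Any sufficiently small $\delta>0$ works. ∎

*Proof of Theorem 2(ii).* Fix a diagonal $d$, and label its entries $(1,1),\dots,(\ell_d,\ell_d)$. Put $h=\lfloor(r_d-3)/2\rfloor$. Let $p$ be the number of tests on this diagonal with $\xi\neq0$.

We claim that $(g+1)p\ge h$. Since $h\ge(r_d-4)/2$, summing over $d$ then proves (ii). Suppose instead that $(g+1)p<h$. We construct a matrix that is not $TP_k$ and passes every test.

**Step 1: choosing the position.** For each of the $p$ tests, index $\xi$ by the positions of its block, and extend it by $-1$ to the rest of the diagonal. Say that the test *marks*

* $c\in[1,h]$ if $\xi_c\le0$ and $\xi_j\ge0$ for $c<j\le h+2$;
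* $c'\in[h+4,2h+3]$ if $\xi_{c'}\le0$ and $\xi_j\ge0$ for $h+2\le j<c'$.

On each side, a test marks at most $g$ zero coordinates and one negative coordinate. So we can choose $c$ and $c'$ that no test marks.

Put $R=[c,c']$ and $R^\circ=R\setminus\{c,c'\}$. Then $5\le|R|\le r_d\le k$, and each of the $p$ tests satisfies
$$\xi_j<0\ \text{ for some }j\in R^\circ,\qquad\text{or}\qquad \xi_c>0\ \text{ and }\ \xi_{c'}>0.\tag{2}$$
Let $W$ be the matrix of Lemma 9, indexed by $R$.

**Step 2: rescaling the defect.** Consider one of the $p$ tests whose block meets $R$, say in the interval $S$, and restrict $\xi$ to $S$. For $\tau\ge0$, obtain $\xi(\tau)$ by multiplying the positive coordinates of $\xi$ in $R^\circ$ by $\tau$. We show that $W_S$ passes $\xi(\tau)$ for all small $\tau$.

First let $\tau=0$. Suppose $f_{W_S}(\eta)=f_{W_S}(\xi(0))$ with $\eta\ne\xi(0)$, and put $y=\eta^+-\xi(0)^+$. Then $W_Sy=\eta^--\xi(0)^-$. Hence $y\neq0$, and $y_j(W_Sy)_j\le0$ for all $j$.

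Also $y\ge0$ on $S\cap R^\circ$. So the support of $y$ splits into at most three consecutive groups of constant sign. Sum the columns of $W_S$ within each group with weights $|y_j|$, and keep one row from each group. Since $W$ is $TP_3$, the resulting square matrix $M$ is totally positive. The vector $\sigma$ of signs of the groups satisfies $\sigma_l(M\sigma)_l\le0$ for all $l$, contradicting (P). (This grouping argument is classical; compare [3, Theorem 5.1].) So $W_S$ passes $\xi(0)$.

By (2), every set adjacent to $\xi(0)$ either omits a point of $R^\circ$ or contains both $c$ and $c'$. It is therefore neither $R\setminus\{c\}$ nor $R\setminus\{c'\}$. By Lemmas 9 and 6, $f_{W_S}$ is injective on a neighbourhood $U$ of $\xi(0)$.

This map is proper because $W_S$ has positive entries, and $\xi(0)$ is alone in its fibre. Hence, for small $\tau$, the whole fibre through $\xi(\tau)$ lies in $U$. So $W_S$ passes $\xi(\tau)$.

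Fix one $\tau>0$ that works for all these tests. Obtain $W'$ from $W$ by multiplying the columns in $R^\circ$ by $\tau$. This only rescales the variables $z_j$, so each $W'_S$ passes the original restricted vector $\xi$. The minors of $W'$ have the same signs as those of $W$.

**Step 3: planting.** Plant $W'$ at $R\times R$ by Lemma 8. The matrix $A_\varepsilon$ has a negative minor of order $|R|-1$, so it is not $TP_k$. We check that it passes every test when $\varepsilon$ is small.

* *Tests with $\xi=0$.* These are passed because all entries are positive.
* *The other tests on diagonal $d$.* As $\varepsilon\to0$, the tested block tends to $I\oplus W'_S\oplus I$, where some summands may be absent. This direct sum passes $0$, and it passes $\xi$ by Step 2. Lemma 7 applies.
* *Tests on other diagonals.* A principal minor of the tested block has the form $\det A_\varepsilon[I,I+u]$ with $u\ne0$. The corresponding minor (1) either has order at most $|R|-2$, or is the upper right or lower left minor of order $|R|-1$. It is positive by Lemma 9. So the block is a P-matrix.

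This contradicts the assumption that the tests characterize $TP_k$. ∎

## 7. Proof of Theorem 2(iii)

We reduce to the standard argument of real algebraic geometry that an orthant in $\mathbb R^D$ needs $D$ strict inequalities; compare [1, §6.5].

Put $y_{ij}=\det C_{ij}$. Then $y_{ij}=a_{ij}M_{ij}+P_{ij}$, where $M_{ij}\neq0$ and $P_{ij}$ are polynomials in lexicographically earlier entries. Solving recursively shows that $A\mapsto y$ is birational. Let $\Psi$ be its inverse. By (GP), wherever $\Psi(y)$ is defined, it is $TP_k$ exactly when $y>0$.

For $\sigma\in\{\pm1\}^{mn}$ substitute $y_{ij}=\sigma_{ij}t^{\omega_{ij}}$, where the real numbers $\omega_{ij}$ are linearly independent over $\mathbb Q$. As $t\to\infty$, every nonzero polynomial in $y$ is dominated by a single monomial, and this monomial does not depend on $\sigma$.

So for one large $t$, all the matrices $A_\sigma=\Psi(y)$ and all the values $F_l(A_\sigma)$ are defined, and
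$$\operatorname{sgn}F_l(A_\sigma)=\epsilon_l\,\chi_l(\sigma)$$
for some sign $\epsilon_l$ and some character $\chi_l$ of $\{\pm1\}^{mn}$. Taking $\sigma=\mathbf 1$ gives $\epsilon_l=1$.

If $p<mn$, some $\sigma\ne\mathbf 1$ lies in the kernel of every $\chi_l$. Then all $F_l(A_\sigma)$ are positive, although $A_\sigma$ is not $TP_k$. This is a contradiction. ∎

## 8. Proof of Theorem 3

The solutions of $\mathrm{LCP}(B,-B\mathbf 1)$ near $\mathbf 1$ are the nearby points of $\mathbf 1+\ker B$. So condition 1 says exactly that $B$ is singular or passes $\mathbf 1$.

Suppose $A$ is $TN_k$. A nonsingular totally nonnegative matrix is a P-matrix [8]. This gives condition 1, and also condition 2 when $B$ is nonsingular.

A singular nonnegative $2\times2$ matrix has the form $B=uv^T$ with $u,v\ge0$. The vector in condition 2 is then $q=(v_2-v_1)u$. If $v_1\le v_2$, then $z=0$ is a solution. Otherwise $z=(1-v_2/v_1,0)^T$ is a solution.

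Conversely, assume both conditions, and suppose $A$ is not $TN_k$. Let $B=(b_{ij})$ be a submatrix of least order $r\le k$ with $\det B<0$. By condition 1, $B$ passes $\mathbf 1$. Lemma 5 excludes $r=1$, so $B$ has nonnegative entries.

Suppose $r=2$. Lemma 5, applied with either ordering of the two indices, forces $b_{11}=b_{22}=0$. Then $b_{12},b_{21}>0$. In the problem of condition 2 we have $w_1=b_{12}(z_2+1)>0$. This forces $z_1=0$, and hence $w_2=-b_{21}<0$. So there is no solution, a contradiction.

Suppose $r\ge3$. Then $B$ is $TN_2$. Undoing inversions gives
$$0\le\prod_i b_{i\sigma(i)}\le\prod_i b_{ii}$$
for every permutation $\sigma$. Since $B$ is nonsingular, its diagonal must be positive. Hence $B$ passes $0$ and $-\mathbf 1$, and Lemma 4 gives $\det B>0$, a contradiction. ∎
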